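# Rounding corners on the Klein bottle: a short proof of the Miranda–Ramos theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miranda and Ramos described the embedded contact homology (ECH) chain complex of the unit cotangent bundle of the flat Klein bottle in terms of lattice paths. We give a short proof, which also determines the complex with twisted coefficients. The three operations in their differential become one rule. Once the possible terms are listed, all non-toric coefficients follow from one count of cylinders and one relation imposed by $\partial^2=0$.

## 1. Introduction

Let $K$ be the quotient of the Euclidean plane by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(-x,y+\frac12)$. Its unit cotangent bundle and contact form are
$$Y=T^3/\iota,\qquad \iota(\theta,x,y)=(\pi-\theta,-x,y+\tfrac12),\qquad \lambda_0=\cos\theta\,dx+\sin\theta\,dy,$$
where $T^3=\mathbb R/2\pi\mathbb Z\times\mathbb R^2/\mathbb Z^2$. Thus $Y$ consists of $(-\frac\pi2,\frac\pi2)\times T^2$ and two Klein bottles, $K_\downarrow$ at $\theta=-\frac\pi2$ and $K_\uparrow$ at $\theta=\frac\pi2$. All chain complexes are over $\mathbb Z/2$.

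### Previous work

Hutchings and Sullivan [HS1, HS2], using curves of Taubes [T], showed that the ECH differential of $T^3$ rounds corners of lattice polygons. Choi [C] extended this to toric contact manifolds.

The complex of $Y$ was determined by Miranda and Ramos [MR, Theorem 1.6], and I know of no other proof. They take the toric curves from [T] and exclude "double rounding" following Hutchings and Sullivan. The remaining difficulty is to count the curves that reach $K_\downarrow$ or $K_\uparrow$. For this they use:

- the isomorphism of ECH with Seiberg–Witten Floer cohomology, and Lebow's computation for torus bundles;
- a reflection symmetry of moduli spaces, obtained from automatic transversality;
- a computation of the $U$ map, and the Weyl law for the ECH spectrum;
- separate inductions for two operations in several ranges of slopes.

### What is new

The proof below uses none of the first three items, and replaces the fourth by one relation (Lemma 9). Like [MR], it quotes the foundations of ECH and the older toric theory. It quotes no result about $Y$.

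The main idea is to keep track of relative homology classes. Two simple cylinders, one crossing each Klein bottle, cancel in the ordinary differential. They lie in different classes, and each one forces all the coefficients at its own Klein bottle. In addition, both index formulas are read off from the double cover $T^3$.

The use of slices (Lemma 5) and the general idea of propagating coefficients by $\partial^2=0$ are due to Hutchings and Sullivan. Both are also used in [MR].

### The complex

Let
$$S=\mathbb Z^2\setminus\{(a,0):a\text{ odd}\},$$
and write $\bar c$ for the mirror image of a point $c$ in the horizontal axis. A *polygon* is the convex hull $P$ of a nonempty finite mirror-symmetric subset of $S$. Points and segments are allowed.

A polygon meets the axis in an interval $[a,b]$. Its lower boundary runs from $(a,0)$ down a vertical *left wall* of height $m\ge0$, then along non-vertical *edges* of strictly increasing slope, then up a *right wall* to $(b,0)$. A wall at an odd abscissa has height at least 1.

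The *corners* are the vertices of $P$ in the closed lower half-plane, ordered from left to right. The first is $(a,-m)$. Corners other than the first and last are *interior*; they lie strictly below the axis. We say that $P$ has

- *type C* if $m=0$;
- *type D* if $m=1$ and $a$ is odd;
- *type V* otherwise.

A *labelled polygon* $\Lambda$ is a polygon $P$ with each edge labelled $e$ or $h$. Its action $A$ is the length of the lower boundary. Its grading is
$$I(\Lambda)=\#(P\cap\mathbb Z^2)-1-h(\Lambda)-\nu(P),\tag{1}$$
where $h(\Lambda)$ counts the labels $h$, and $\nu(P)\in\{0,1,2\}$ counts the odd entries of $(a,b)$.

For a corner $c$, put
$$P\setminus c=\operatorname{conv}\big((P\cap S)\setminus\{c,\bar c\}\big).$$
Suppose that $j\ge1$ of the edges at $c$ are labelled $h$. A *rounding of $\Lambda$ at $c$* is a labelling of $P\setminus c$ in which the edges of $P$ not containing $c$ keep their labels, and exactly $j-1$ of the other edges are labelled $h$. Let $\tilde\delta\Lambda$ be the sum of all roundings at all corners. Dividing by translations by multiples of $(2,0)$ gives $(C_*,\delta)$.

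This is the complex of [MR]. The lower boundary is their K-lattice path. The top unit of a wall at an odd abscissa is their pair of half-arrows $h^-$, and the parities of $a,b$ give their types I–IV. Pick's formula turns (1) into their grading. The roundings are as follows, and symmetrically at the last corner.

| Corner $c$ | Lattice points removed | Operation in [MR] |
|---|---|---|
| interior, or first and of type V | $c,\bar c$ | $R_{\rm int}$ |
| first, type D | $(a,0),(a,\pm1)$ | $D$ |
| first, type C, first slope $\le-1$ | $(a,0)$ | $C$ |
| first, type C, first slope $>-1$ | $(a,0),(a+1,0)$ | $C$ |

Each lowers $I$ by one. The labels in $R_{\rm int}$ follow the rule "locally lose one $h$" of [HS2], as in the proofs of [MR] and as the grading requires.

**Theorem 1.** *For every $L>0$ there are an arbitrarily small perturbation $\lambda$ of $\lambda_0$ and a generic admissible $J$ such that*
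$$(ECC^L_*(Y,\lambda,0,J),\partial)\cong(C^L_*,\delta).$$
*The superscript denotes action less than $L$. The isomorphism is a bijection on generators and preserves the grading. It lifts to an identification of $\tilde\delta$ with the differential twisted by $H_2(Y)\cong\mathbb Z$.*

## 2. Setup and quoted results

### The perturbation

Put $M=8L+10$ and $\eta=1/(3M^2)$. For each primitive $v\in\mathbb Z^2$ with $|v|<M$ and angle $\theta_v$, call $[\theta_v-\eta,\theta_v+\eta]$ a *window*. The windows are disjoint, since two such angles differ by at least $1/M^2$. The open intervals between them are *gaps*.

The Reeb orbits of $\lambda_0$ in $\{\theta_v\}\times T^2$ form a circle. Choose a Morse function $f_v\ge0$ on it. Choose an even bump function $\rho$, supported in $(-\eta,\eta)$ and equal to 1 near 0. Set
$$\lambda=\Big(1+\varepsilon\sum_v\rho(\theta-\theta_v)f_v\Big)\lambda_0.\tag{2}$$

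This is the usual Morse–Bott perturbation [B; C, §2.2]. For small $\varepsilon$, the simple orbits of action less than $M$ are the critical points of the $f_v$. Let $\tau$ be the trivialization of the contact structure given by $\partial_\theta$.

- A maximum is elliptic with rotation angle in $(0,1/M)$. Its iterates of action less than $M$ have $CZ_\tau=1$.
- A minimum is hyperbolic with $CZ_\tau=0$.

When $f_v$ has just two critical points, we call these orbits $e_v$ and $h_v$. Everything below takes place in action less than $M$.

### Facts about ECH

The generators of ECH are admissible orbit sets, meaning that hyperbolic orbits have multiplicity one. The differential counts holomorphic currents of ECH index $I=c_\tau+Q_\tau+CZ^I_\tau$ equal to 1, modulo translation [H]. We use three standard facts.

**(E1)** For generic $J$, a current with $I=1$ consists of trivial cylinders and one connected embedded curve $\Sigma$ of Fredholm index 1. This curve satisfies the partition conditions [H, §3]. For the rotation angles above, these imply that its positive elliptic ends are simple.

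**(E2)** $\partial^2=0$ [HT, Part I, §7]. This holds separately in each relative homology class: the proof counts ends of one-dimensional moduli spaces, and gluing adds relative classes. This is the twisted theory of [HS2, §11].

**(E3)** In $T^3$ we have $c_\tau=0$. For a null-homologous orbit set, $Q_\tau$ is twice the area of the polygon formed by concatenating the classes of its orbits in order of angle [HS2, §11; H, §4.2].

### The toric input

**Theorem 2** (Hutchings–Sullivan [HS2, §11]; in this form, Choi [C, Theorem 1.1 and the closing remark of §1]). *Let $W=[\theta_1,\theta_2]\times T^2$, with $\theta_1,\theta_2$ in gaps. There are functions $f_v$ with two critical points such that, for arbitrarily small $\varepsilon$ and a suitable generic $J$, the counts of index one currents in $\mathbb R\times W$ satisfy the following.*

*(a) Suppose $[\theta_1,\theta_2]\subset(-\frac\pi2,\frac\pi2)$. View an admissible orbit set as a convex lattice path, in which $e_v^j$ and $e_v^{j-1}h_v$ are the edge $jv$ labelled $e$ and $h$ respectively. Then $\langle\partial\alpha,\beta\rangle=1$ exactly when $\beta$ is a rounding of $\alpha$ at an interior corner. That is, one deletes the corner from the lattice points on or above the path, takes the convex hull, and labels as in §1.*

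*(b) For any interval, $\langle\partial e_v,h_v\rangle=0$. If $h_v$ and $e_{-v}$ lie at angles differing by $\pm\pi$, then $\langle\partial(h_ve_{-v}),\emptyset\rangle=1$.*

The curves counted in (b) are cylinders, by the Fredholm index formula.

### The data on $Y$

On $W=\{|\theta|\le\frac\pi2-2\eta\}$ use Theorem 2. In the windows at $\pm\frac\pi2$ use the $\iota$-invariant function $1-\cos4\pi x$. Extend $J$ to $\mathbb R\times Y$ and make it generic by a small perturbation. This does not change the finitely many compact, regular, zero-dimensional moduli spaces counted in $W$.

At $\theta=-\frac\pi2$, the map $\iota$ exchanges the two maxima. They give one elliptic orbit $e_\downarrow$, of length 1. The minima $x=0$ and $x=\frac12$ doubly cover hyperbolic orbits $h^1_\downarrow$ and $h^2_\downarrow$, of length $\frac12$. Likewise $K_\uparrow$ contains $e_\uparrow,h^1_\uparrow,h^2_\uparrow$.

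Since $f_v\ge0$, for small $\varepsilon$ an orbit set has action less than $L$ exactly when its length is less than $L$. The same holds for $M$.

## 3. Polygons and currents

Associate an orbit set $\alpha(\Lambda)$ to a labelled polygon as follows. The edges contribute as in Theorem 2(a). The left wall contributes $e_\downarrow^m$ if $a$ is even, and $e_\downarrow^{m-1}h^1_\downarrow h^2_\downarrow$ if $a$ is odd. The right wall is treated in the same way.

For $\theta\in(-\frac\pi2,\frac\pi2)$ in a gap, let $P(\theta)$ be the corner separating the edges of angle less than $\theta$ from those of greater angle. For $Z\in H_2(Y,\alpha,\beta)$, the *slice class* $\sigma_Z(\theta)\in\mathbb Z^2$ is the class of the intersection of $Z$ with the torus at $\theta$. We orient it as the boundary of the part of $Z$ at smaller angles.

**Lemma 3.** *The map $\Lambda\mapsto\alpha(\Lambda)$ identifies labelled polygons, modulo translation by $(2,0)$, with null-homologous admissible orbit sets. Given $\Lambda$ and such an orbit set $\beta$, the formula*
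$$P'(\theta)=P(\theta)+\sigma_Z(\theta)$$
*is a bijection between classes $Z\in H_2(Y,\alpha(\Lambda),\beta)$ and labelled polygons $\Lambda'$ with $\alpha(\Lambda')=\beta$.*

*Proof.* The torus at $\theta$ cuts $Y$ into two pieces, each retracting onto a Klein bottle. Each has $H_2=0$ and $H_1=G:=\mathbb Z/2\oplus\frac12\mathbb Z$. A torus class $(q,s)$ maps to $(q\bmod2,s)$. The orbits $e_\downarrow,h_\downarrow^1,h_\downarrow^2$ have classes $(0,-1),(0,-\frac12),(1,-\frac12)$. The orbits in $K_\uparrow$ have the opposite classes.

Split an admissible orbit set as $\alpha=\alpha_<\alpha_>$ accordingly. By Mayer–Vietoris, $[\alpha]=0$ exactly when some $c\in\mathbb Z^2$ satisfies
$$c=[\alpha_<]\quad\text{and}\quad c+[\alpha_>]=0\qquad\text{in }G.\tag{3}$$
This says that $\alpha$ contains both or neither of the hyperbolic orbits of each Klein bottle, and that the path through $c$ built from $\alpha$ starts and ends on the axis with the required parities. So solutions of (3) correspond to labelled polygons with $\alpha(\Lambda)=\alpha$ and $P(\theta)=c$. Solutions differ by multiples of $(2,0)$.

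In $G$ we have $\sigma_Z(\theta)=[\beta_<]-[\alpha_<]=[\alpha_>]-[\beta_>]$. Hence $c+\sigma_Z(\theta)$ solves (3) for $\beta$. The resulting $\Lambda'$ is independent of $\theta$, because across a window $\sigma_Z$ jumps by the edge of $\beta$ minus the edge of $\alpha$. Finally, Mayer–Vietoris shows that slicing maps $H_2(Y)$ isomorphically onto $\mathbb Z\cdot(2,0)$. ∎

Let $\mathcal M(\Lambda,\Lambda')$ be the set of currents in the class corresponding to $\Lambda'$. Let $\langle\tilde\partial\Lambda,\Lambda'\rangle$ count those of index one, modulo translation. This defines the twisted differential, and $\tilde\partial^2=0$ by (E2). Dividing by translations of polygons recovers $\partial$. We must show that the gradings agree and that $\tilde\partial=\tilde\delta$ in action less than $L$.

For a curve, let $E_\pm$, $H_\pm$ and $N_\pm$ be the numbers of positive and negative ends at, respectively, elliptic orbits, the orbits $h_v$, and the four hyperbolic orbits in the Klein bottles.

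**Lemma 4.** *The ECH grading of $\alpha(\Lambda)$ is $I(\Lambda)$, and every current in $\mathcal M(\Lambda,\Lambda')$ has index $I(\Lambda)-I(\Lambda')$. A component $\Sigma$ of genus $g$ has*
$$\operatorname{ind}\Sigma=2g-2+2E_++H_++H_-+N_++N_-.\tag{4}$$

*Proof.* Take full preimages in $T^3$, with pulled-back trivializations. This doubles the Euler characteristic, the relative Chern number and the relative self-intersection number. It also doubles the Conley–Zehnder terms. Indeed, an orbit either has two lifts, or is a hyperbolic orbit $\gamma$ of multiplicity one, with preimage $\gamma^2$ and $CZ(\gamma^2)=2CZ(\gamma)$.

So both indices double, and upstairs we may compute them using $\tau$. The classes in the preimage of $\alpha(\Lambda)$ concatenate to the whole boundary of $P$. Let $n$ be the total elliptic multiplicity of $\alpha(\Lambda)$. By (E3), every class in $H_2(Y,\alpha(\Lambda),\emptyset)$ has index $\operatorname{Area}(P)+n$. This equals (1) by Pick's formula, since the lower boundary has lattice length $n+h(\Lambda)+\nu(P)$. Additivity gives the index of currents.

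In the same way $\operatorname{ind}\Sigma=-\chi(\Sigma)+E_+-E_-$, which is (4). ∎

**Lemma 5.** *If $\mathcal C\in\mathcal M(\Lambda,\Lambda')$, then $P'\subset P$. For $\theta$ in a gap, $\mathcal C$ meets the level $\theta$ if and only if $P(\theta)\notin P'$.*

*Proof.* Put $u(\theta)=(\cos\theta,\sin\theta)$. On a gap, $\lambda=\lambda_0$ and the slice class $\sigma$ is constant. For regular levels $\theta_1<\theta_2$ in the gap, Stokes' theorem gives
$$0\le\int_{\mathcal C\cap\{\theta_1\le\theta\le\theta_2\}}d\lambda=\langle u(\theta_2)-u(\theta_1),\sigma\rangle.\tag{5}$$
Hence $\langle u'(\theta),P'(\theta)-P(\theta)\rangle\ge0$.

Now $P(\theta)$ is the unique minimizer of $\langle u'(\theta),\cdot\rangle$ on $P$, and similarly for $P'$. So $P'$ lies in the supporting half-plane of $P$ with inner normal $u'(\theta)$. By mirror symmetry and continuity, this holds for every angle on the circle that is not interior to a window.

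Every side of $P$ has length less than $M$. The half-planes at $\theta_v\pm\eta$ therefore keep $P'$ within distance $\frac M2\tan\eta<1/M$ of the half-plane at $\theta_v$. A lattice point outside that half-plane is at distance at least $1/|v|>1/M$ from it. So $P'$ lies in these half-planes too, and $P'\subset P$.

It follows that $\sigma(\theta)=0$ exactly when $P(\theta)\in P'$. If $\sigma(\theta)\neq0$, the slice is nonempty. If $\sigma(\theta)=0$, then by (5) and unique continuation any component meeting the gap is a trivial cylinder. But a gap contains no orbit of action less than $M$. ∎

## 4. Only roundings occur

By Lemma 5 we need only consider $P'\subset P$. Call the lattice points of $P$ outside $P'$ *lost*.

**Proposition 6.** *If neither the first nor the last corner of $P$ is lost, then $\langle\tilde\partial\Lambda,\Lambda'\rangle=\langle\tilde\delta\Lambda,\Lambda'\rangle$.*

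*Proof.* The two polygons have the same walls. By Lemma 5, a current in $\mathcal M(\Lambda,\Lambda')$ misses the two outermost gaps. Its parts beyond these gaps have equal positive and negative orbit sets. They thus have zero $d\lambda$-area and are trivial cylinders.

Removing them identifies $\mathcal M(\Lambda,\Lambda')$, preserving the index, with the currents in $\mathbb R\times W$ between the two paths of edges. Apply Theorem 2(a). Its rounding agrees with ours, because the new corners are interior and hence lie in $S$. ∎

It remains to treat the loss of the first or last corner. We treat the first. All the arguments below apply to the last with left and right exchanged; no symmetry of $J$ is needed.

**Proposition 7.** *Suppose $\mathcal M(\Lambda,\Lambda')$ contains a current of index one and the first corner $p=(a,-m)$ is lost. Then the first edge of $\Lambda$ is labelled $h$, and $\Lambda'$ is the rounding of $\Lambda$ at $p$.*

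*Moreover, the coefficient in $\tilde\partial$ of a rounding at the first corner depends only on the type of $P$ and the vector of its first edge.*

*Proof.* Let $\Sigma$ be the nontrivial component, and let $k\ge1$ be the number of lost points. Let $P'$ meet the axis in $[a+r,b']$. We have $N_+-N_-=2(\nu(P)-\nu(P'))$, so (1) and (4) give
$$k=1+H_+-H_-+\tfrac12(N_+-N_-),\qquad 2g+2E_++H_++H_-+N_++N_-=3.$$
As $N_++N_-$ is even, $H_++H_-$ is 1 or 3.

Suppose it is 3. Then $E_+=N_\pm=0$ and $k=2H_+-2$. So $r$ is even and the left wall does not get shorter. Since $p$ is lost, $r\ge2$, and two points on the axis are lost.

The curve $\Sigma$ is connected and has positive ends on $H_+$ different edges. By Lemma 5, at least $H_+-1$ interior corners are lost, together with their mirror images. Thus $k\ge2H_+$, a contradiction.

Therefore $H_++H_-=1$, and
$$2g+2E_++N_++N_-=2,\qquad 1\le k=2H_++\tfrac12(N_+-N_-)\le3.\tag{6}$$
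There are four cases.

1. **$r=0$.** The left wall gets shorter, so $\Sigma$ has a positive end at $e_\downarrow$. Then $E_+=1$, $N_\pm=0$, $H_+=1$ and $k=2$. The lost points are $p,\bar p$, and the type is V.

2. **$r>0$ and $a$ is odd.** The points $(a,0),(a,\pm1)$ are lost. So $k=3$ and $H_+=1$, nothing else is lost, and the type is D.

3. **$r$ is odd and $a$ is even.** The orbits $h^1_\downarrow,h^2_\downarrow$ appear in $\Lambda'$ but not in $\Lambda$. So $N_-=2$, $N_+=0$, $H_+=1$ and $k=1$. Only $(a,0)$ is lost, and the type is C.

4. **$r>0$ and both $r$ and $a$ are even.** The points $(a,0),(a+1,0)$ are lost. Points off the axis are lost in pairs, so none is lost, and the type is C. If $k=3$, then $\nu$ drops, so $b$ is odd and $b'$ is even; but then $(b,\pm1)$ would be lost. Hence $k=2$ and $H_+=1$.

In every case $H_+=1$, $H_-=0$, and the only lost points of $S$ are $p,\bar p$. So $P'=P\setminus p$.

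The second corner is not lost. By Lemma 5, $\Sigma$ meets the first gap and does not go beyond the window of the first edge. Its end at an orbit $h_v$ therefore belongs to that edge. All later edges and the right wall are carried by trivial cylinders. Since $H_-=0$, the labelling of $\Lambda'$ is that of the rounding.

For the last assertion, let $\alpha_0$ be the orbit set of the first edge, together with $h^1_\downarrow h^2_\downarrow$ in type D and one copy of $e_\downarrow$ in type V. By the cases above and (E1), the positive ends of $\Sigma$ are contained in $\alpha_0$. Write $\alpha(\Lambda)=\alpha_0\gamma$ and $\alpha(\Lambda')=\beta_0\gamma$.

Adding trivial cylinders over $\gamma$ is then a bijection onto $\mathcal M(\Lambda,\Lambda')$ from the set of all currents from $\alpha_0$ to $\beta_0$ with slice classes $P'(\theta)-P(\theta)$. Every current so obtained has index one by Lemma 4.

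The data $\alpha_0$, $\beta_0$ and $P'(\theta)-P(\theta)$ depend only on the type and the first edge. In types C and D, these fix the affected part of $P$ up to translation by multiples of $(2,0)$. In type V, the rounding takes place in the triangle spanned by the first edge and the bottom unit of the wall. ∎

For a polygon $P$ with at least one edge, write $\kappa(P)\in\mathbb Z/2$ for this coefficient. Theorem 1 is now reduced to showing that $\kappa(P)=1$ whenever $A(P)<L$.

## 5. One cylinder

**Lemma 8.** *If $P$ is a horizontal segment, then $\kappa(P)=1$.*

*Proof.* Write $e=e_{(1,0)}$ and $h=h_{(1,0)}$. The rounding takes $e^{2j-1}h$ to $e^{2j-2}$. So $\Sigma$ has positive ends at both $h$ and $e$. By (6) and (E1), it is a cylinder with these two simple ends and no others. By Lemma 5, $\kappa(P)$ counts those cylinders of this kind that miss the gaps with $\theta>0$.

Pass to the cover $\mathbb R_\theta\times T^2$ of $Y$, and let
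$$\widehat W=[-\pi-2\eta,\,2\eta]\times T^2.$$
It contains lifts $e,h$ at $\theta=0$ and lifts $e',h'$ at $\theta=-\pi$. Each of our cylinders has a unique lift with an end at $h$, because that end generates its fundamental group. The lift stays in $\widehat W$, so its other end is $e'$. Conversely, every cylinder in $\mathbb R\times\widehat W$ with positive ends $h,e'$ projects to one of ours.

For the data that Theorem 2 provides on $\widehat W$, the number of such cylinders is odd. We compare the two counts by the usual continuation argument.

Join the lifted data to those data by forms $\lambda_t$ of the shape (2), with $\varepsilon$ small, and a generic path $J_t$. Keep $f_{\pm(1,0)}$ Morse with two critical points, and interpolate the other $f_v$ linearly. The windows at $0$ and $-\pi$ are invariant under the Reeb flow. The Reeb field has nonzero $x$-component in these two windows and nonzero $y$-component outside them. Hence no orbit is contractible, and $e,h,e',h'$ are the only orbits in the classes $\pm(1,0)$.

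Cylinders with ends on these four orbits stay away from $\partial\widehat W$ by (5). They can degenerate only into chains of such cylinders [BEHWZ], so possible degeneracies of other orbits play no role. Their ends are simple and there are no planes. Thus they are somewhere injective, as are their projections to $Y$ at $t=0$, and genericity gives transversality.

By homology and action, a nontrivial cylinder of this kind with a negative end goes from $e$ to $h$ or from $e'$ to $h'$. This has three consequences.

- Cylinders from $e'$ to $h'$ cannot break. Their number modulo 2 is independent of $t$, and is zero by Theorem 2(b).
- Cylinders with positive ends $h,h'$ cannot break. They have index 0, so finitely many occur along the path.
- A cylinder with positive ends $h,e'$ can break only into one with positive ends $h,h'$ and one from $e'$ to $h'$.

By ordinary gluing along a simple orbit, each such broken pair is one end of the parametrized moduli space. The number of these ends is even. So the two counts agree modulo 2, and $\kappa(P)=1$. ∎

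## 6. One relation

**Lemma 9.** *Let $P$ have action less than $M$ and at least two edges. Let $p,c$ be its first two corners. Then*
$$\kappa(P\setminus c)=\begin{cases}\kappa(P)\,\kappa(P\setminus p)&\text{if $c$ is the first corner of }P\setminus p,\\ \kappa(P)&\text{otherwise.}\end{cases}$$

*Proof.* Let $\Lambda$ be $P$ with its first two edges labelled $h$ and the others $e$. Let $\Lambda''$ be $(P\setminus p)\setminus c$ with all labels $e$. By §4, every term of $\tilde\partial$ is a rounding, so it deletes from $P\cap S$ exactly one corner and its mirror image. Thus $\langle\tilde\partial^2\Lambda,\Lambda''\rangle$ has two contributions.

*First $c$, then $p$.* Every rounding at $c$ has coefficient 1, by Proposition 6. Exactly one of them has its label $h$ on the first edge, as is needed to round $p$. The contribution is $\kappa(P\setminus c)$.

*First $p$, then $c$.* The first step has coefficient $\kappa(P)$. The second has coefficient $\kappa(P\setminus p)$ if $c$ has become the first corner, and coefficient 1 if $c$ is still interior.

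The two contributions are equal because $\tilde\partial^2=0$. ∎

In particular, if $\kappa(P\setminus c)=1$, then every factor on the right is 1.

**Proof of Theorem 1.**

*Step 1: flattening.* Let $P$ have first edge $(q,-s)$ with $s>0$. By Proposition 7 we may replace it by the polygon with the same left wall, edges $(q,-s)$ and $(q,s)$, and a right wall of the same height.

Round the second corner repeatedly, until a single edge remains. The walls do not change, so this edge is horizontal. By Lemma 9, if the resulting flat polygon has $\kappa=1$, then $\kappa(P)=1$.

A polygon of type C is either a horizontal segment or flattens to one. By Lemma 8, $\kappa=1$ for every polygon of type C and action less than $M/2$. This bound keeps the replacement polygon below action $M$.

*Step 2: coning.* Suppose that $a$ is odd, the first edge has slope greater than $-m$, and $A(P)<M/2-1=4L+4$. Put $\hat p=(a-1,0)$ and $\widehat P=\operatorname{conv}(P\cup\{\hat p\})$.

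The first two corners of $\widehat P$ are $\hat p$ and $c=(a,-m)$, and $\widehat P\setminus\hat p=P$. Lemma 9 gives
$$\kappa(\widehat P\setminus c)=\kappa(\widehat P)\,\kappa(P).$$
The polygon $\widehat P\setminus c$ has type C and action less than $M/2$. So the left side is 1, and $\kappa(P)=1$.

*Step 3: conclusion.* Let $A(P)<L$, and let $(q,s)$ be the first edge.

- Type C is covered by Step 1.
- In type D, Step 2 applies if $s\ge0$. If $s<0$, Step 1 reduces the claim to a flat polygon of type D and action less than $2L+2$, to which Step 2 applies.
- In type V, Proposition 7 lets us replace $P$ by the polygon with $a$ odd, $m=|s|+2$ and the single edge $(q,s)$. Its action is less than $4L+4$, and Step 2 applies.

Thus $\tilde\partial=\tilde\delta$ in action less than $L$. Dividing by translations, and using Lemmas 3 and 4, proves the theorem. ∎

## 7. A remark on the Gromov width

The applications in [MR] are not reproved here. One of them, the value 1 for the Gromov width of $D^*K$ [MR, Theorem 1.10], conflicts with the following embedding.

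The open square $|x-\frac14|+|y|<\frac12$ embeds isometrically in $K$ and has side $\ell=1/\sqrt2$. In coordinates along its sides, $D^*K$ therefore contains
$$(0,\ell)^2\times\{|p_1|+|p_2|<1\}.$$
This product of a square and a diamond contains symplectic balls of every capacity less than $2\ell$ (see [LMS]). So the Gromov width is at least $\sqrt2$. This has no bearing on Theorem 1.
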